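\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\bf Boundary singularities of quasilinear\\ Lane--Emden equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract} For $0<p-1<q$ we study positive solutions of $-\Delta_pu=u^q$ which vanish on the boundary except at one smooth or conical point. We find the exact order of the singularity for every $p>1$ and every $q$ below the Sobolev exponent. Up to the boundary Serrin exponent, at which a logarithm appears, we also find the leading term. Above it the order is that of the separable solutions. We prove that the positive separable solution is unique in a half-space and in every convex circular cone, which answers two questions of Porretta and V\'eron in that setting. In the plane we obtain a monotonicity formula valid for all $p$. It shows that a singular solution is asymptotic to the separable one unless its critical points accumulate at the singularity.}

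\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a domain with $0\in\partial\Omega$, and let $q>p-1>0$. We are interested in the behavior at $0$ of positive solutions of
\begin{equation}\label{LE}
-\Delta_pu=u^q\quad\text{in }\Omega\cap B_R,\qquad u=0\quad\text{on }\partial\Omega\cap B_R\setminus\{0\}.
\end{equation}
Solutions are weak solutions of class $C^1(\overline\Omega\cap B_R\setminus\{0\})$. The singularity is called \emph{removable} if $u(x)\to0$ as $x\to0$.

When $p=2$ and $\Omega$ is smooth, the non-removable singularities are understood. If $q<\frac{N+1}{N-1}$, Bidaut-V\'eron and Vivier \cite{BVi} proved that $u$ behaves like a multiple of the Poisson kernel. Bidaut-V\'eron, Ponce and V\'eron \cite{BPV} found a logarithmic correction when $q=\frac{N+1}{N-1}$. They also showed that for $\frac{N+1}{N-1}<q<\frac{N+2}{N-2}$ the solution is asymptotic to the unique separable solution in the half-space.

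For general $p$, let $S\subsetneq S^{N-1}$ be a smooth domain and $C_S$ the cone with opening $S$. Set
\[
\beta=\frac p{q+1-p},\qquad \kappa=N-p(\beta+1).
\]
The separable function $U=|x|^{-\beta}\omega(x/|x|)$ solves \eqref{LE} in $C_S$ if and only if
\begin{equation}\label{sph}
-\dv(\Gamma^{p-2}\nabla'\omega)-\beta\big(\beta(p-1)+p-N\big)\Gamma^{p-2}\omega=\omega^q\ \text{ in }S,\qquad\omega=0\ \text{ on }\partial S,
\end{equation}
where $\Gamma=(\beta^2\omega^2+|\nabla'\omega|^2)^{1/2}$. There are also two positive $p$-harmonic functions in $C_S$ which vanish on the lateral boundary \cite{To,PV1},
\[
H_S=|x|^{-\beta_S}\omega_S(x/|x|),\qquad \tilde H_S=|x|^{\tilde\beta_S}\tilde\omega_S(x/|x|),\qquad \beta_S,\tilde\beta_S>0 .
\]
We fix $\sigma_0\in S$ and normalize $\omega_S(\sigma_0)=1$. Three exponents play a role:
\[
q_S=p-1+\frac p{\beta_S},\qquad q^*=\frac{Np}{N-p}-1,\qquad q_c=\frac{(N-1)p}{N-1-p}-1 ,
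\]
with $q^*=\infty$ if $p\ge N$ and $q_c=\infty$ if $p\ge N-1$. One has $q_S<q^*\le q_c$. Moreover $q<q^*$ means $\kappa<0$, and $q<q_c$ means $\kappa<1$.

Problem \eqref{sph} has no positive solution if $q\le q_S$ \cite{BJV}. Porretta and V\'eron \cite{PV2} proved that it has one if $q_S<q<q_c$. They asked whether, in a spherical cap, all positive solutions are radial, and whether the radial solution is unique. For \eqref{sph} this was known when $N=2$ \cite{BJV}, and when $p=2$ in the hemisphere \cite{BPV}. Our first result is the following.\medskip

\noindent{\bf I} {\it Let $p>1$, let $S$ be any spherical cap and $q_S<q<q_c$. Then \eqref{sph} has exactly one positive radial solution. If $S$ is contained in a hemisphere, in particular if $C_S$ is a half-space, it has no other positive solution.}\medskip

The purpose of separable solutions is to describe the general solution of \eqref{LE}. We assume that $0$ is a \emph{conical point with opening $S$}: near $0$, $\Omega=\Psi(C_S)$ for a smooth local diffeomorphism $\Psi$ with $\Psi(0)=0$ and $D\Psi(0)=I$. A smooth boundary point corresponds to a hemisphere. We write $v=u\circ\Psi$, and $f\sim g$ means that $f/g\to1$ as $x\to0$, uniformly in $C_S$.\medskip

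\noindent{\bf II} {\it Let $p>1$ and let $u$ be a positive solution of \eqref{LE} with a non-removable singularity.

\noindent{\rm(i)} If $q<q_S$, then $v\sim kH_S$ for some $k>0$.

\noindent{\rm(ii)} If $q=q_S$, then $v\sim k_S\big(\log\frac1{|x|}\big)^{-\beta_S/p}H_S$, where $k_S>0$ does not depend on $u$.

\noindent{\rm(iii)} If $q_S<q<q^*$, there is $C>0$ such that, near $0$,
\begin{equation}\label{two}
C^{-1}|x|^{-\beta-1}\operatorname{dist}(x,\partial\Omega)\le u(x)\le C|x|^{-\beta-1}\operatorname{dist}(x,\partial\Omega).
\end{equation}
The same holds for $q>q^*$ provided $|x|^\beta u$ is bounded near $0$.}\medskip

\noindent{\bf III} {\it Let $u$ be as in {\bf II}{\rm(iii)}. In each of the following cases \eqref{sph} has a unique positive solution, and $v\sim U$.

\noindent{\rm(a)} $N=2$ and the critical points of $u$ do not accumulate at $0$. This condition is also necessary.

\noindent{\rm(b)} $N$, $p$ and $S$ are arbitrary and $q_S<q<q_1$, for some $q_1=q_1(p,S)>q_S$.

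\noindent{\rm(c)} $S$ is a cap contained in a hemisphere and $(p,q)$ is close to $(2,q_0)$, where $q_0$ is any point of the interval $(q_S,q^*)$ corresponding to $p=2$.}\medskip

To our knowledge, no classification for \eqref{LE} was available when $p\ne2$. The earlier results concern a priori estimates \cite{BBV} or equations with absorption \cite{BoV,BGV}. Interior singularities of $-\Delta_pu=u^q$ were studied in \cite{BV,SZ}, and their classification below $q^*$ was completed recently in \cite{MZ,XY1,XY2}. As pointed out in \cite{XY2}, the natural energy in cylindrical variables has a derivative without a definite sign when $p\neq2$. In that paper the difficulty is avoided by proving that blow-up limits are radial. At a boundary point they are never radial.

The proof of {\bf I} uses the invariance of the equation under translations along the axis of the cone. We write the level curve of $U$ as a union of graphs and find a quantity which is monotone along any pair of graphs when $q<q_c$. Result {\bf II} is obtained by compactness from Liouville theorems for the $p$-Laplacian and its linearization in $C_S$, which are proved in the Appendix. Result {\bf III}(a) rests on a new monotonicity formula, in which circles are replaced by the level curves of $\frac{p-1}p|\nabla u|^p+\frac1{q+1}u^{q+1}$.

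We do not know whether $v\sim U$ at a smooth boundary point for all $p$ and all $q\in(q_S,q^*)$. Also, the questions in \cite{PV2} are stated with $\beta$ as a free parameter. We treat only the value $\beta=p/(q+1-p)$, which is the one given by \eqref{LE}.

We use some standard facts without further reference. Bounded solutions satisfy $C^{1,\gamma}$ estimates up to a smooth boundary \cite{Li}, and positive ones satisfy the Hopf lemma \cite{Va}. Hence the quotient of two positive solutions extends continuously to the lateral boundary. Where the gradient does not vanish, a solution is $C^2$ up to the boundary and analytic inside. The linear strong maximum principle and Hopf lemma then give the following \emph{strong comparison principle} \cite{To}. Let $u_1\le u_2$ be positive in $C_S$ and vanish on the lateral boundary, with $0\le-\Delta_pu_1\le-\Delta_pu_2$ locally H\"older continuous. Assume that one of the two gradients never vanishes. If $u_1/u_2=1$ at a point of $\overline{C_S}\setminus\{0\}$, then $u_1\equiv u_2$.

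\section{Uniqueness in spherical caps}

Let $\theta$ be the angle from $e_N$ and $S=\{\theta<\theta_0\}$, with $0<\theta_0<\pi$. Since existence is proved in \cite{PV2}, result {\bf I} follows from the next theorem.

\begin{theorem}\label{t:uniq}
Assume $p-1<q<q_c$. Then \eqref{sph} has at most one positive radial solution. If $\theta_0\le\pi/2$, every positive solution is radial and nonincreasing in $\theta$. If $N=2$, every positive solution is radial for any $\theta_0$.
\end{theorem}

Let $\omega(\theta)$ be a positive radial solution and $n=N-2$. Define $r>0$ and $\psi\in(-\frac\pi2,\frac\pi2)$ by
\[
r^p=\beta^{1-p}\omega^{q+1-p},\qquad\tan\psi=-\frac{\omega'}{\beta\omega}=-\frac{r'}r ,
\]
and put
\[
\rho=r\sin\theta,\qquad z=r\cos\theta,\qquad\alpha=\theta+\psi,\qquad h=r\cos\psi=\rho\sin\alpha+z\cos\alpha .
\]
The curve $\theta\mapsto(\rho,z)$ is the meridian of a level set of $U$. It starts on the axis and ends at the origin. Its normal is $(\sin\alpha,\cos\alpha)$, and
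\begin{equation}\label{geo}
\rho'=\frac{r^2}h\cos\alpha,\qquad z'=-\frac{r^2}h\sin\alpha,\qquad h'=-r\sin\psi\,\alpha' .
\end{equation}
We have $\beta\omega=\Gamma\cos\psi$, $-\omega'=\Gamma\sin\psi$ and $\Gamma'/\Gamma=(\psi'-\beta)\tan\psi$. Multiplying \eqref{sph} by $\Gamma^{1-p}\cos\psi$ and writing $c(\psi)=\cos^2\psi+(p-1)\sin^2\psi$, we get
\[
c(\psi)\psi'=(p-1)\beta+(p-N)\cos^2\psi-n\cot\theta\sin\psi\cos\psi+h^p,
\]
that is,
\begin{equation}\label{alpha}
c(\psi)\alpha'=(p-1)(\beta+1)-\frac{nh\sin\alpha}\rho+h^p .
\end{equation}
The next identity expresses the conservation of momentum along the axis.

\begin{lemma}\label{l:flux}
The function $\Phi=\rho^n\big(h^{1-p}\sin\alpha-\frac{p-1}p\rho h^{-p}\big)-\frac{\rho^{n+1}}{n+1}$ satisfies
\[
\Phi'=(1-\kappa)\frac{p-1}p\,\rho^nh^{-p}\rho' .
\]
\end{lemma}

\begin{proof}
We have $\rho-h\sin\alpha=-r\cos\alpha\sin\psi$. By \eqref{geo}, the terms of $\Phi'$ which come from $\alpha$ and $h$ add up to
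\[
\rho^nh^{-p-1}\big(h^2\cos\alpha\,\alpha'+(p-1)(\rho-h\sin\alpha)h'\big)=\rho^nh^{-p}c(\psi)\alpha'\rho'.
\]
The other terms are $\big(n\rho^{n-1}h^{1-p}\sin\alpha-\frac{p-1}p(n+1)\rho^nh^{-p}-\rho^n\big)\rho'$. We conclude by \eqref{alpha}, since $1-\kappa=p(\beta+1)-n-1$.
\end{proof}

A \emph{turning point} is a point where $\cos\alpha=0$. Since $-\frac\pi2<\alpha<\frac{3\pi}2$, at such a point $\alpha=\frac\pi2$ and $h=\rho$. Moreover $\alpha'\ne0$ there. Otherwise the line $\rho=\mathrm{const}$, $\alpha=\frac\pi2$ would solve the same Cauchy problem, and it does not meet the axis. As $\alpha$ goes from $0$ to $\theta_0+\frac\pi2$, the number of turning points is finite and odd.

The turning points cut the curve into \emph{branches}, each of which is a graph over $\rho$. On a branch we put $\zeta=z$ if $\cos\alpha>0$ and $\zeta=-z$ if $\cos\alpha<0$. We regard $\zeta$ and $\Phi$ as functions of $\rho$. Young's inequality gives
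\begin{equation}\label{young}
\Phi\le\frac{\rho^{n+1-p}}p-\frac{\rho^{n+1}}{n+1},\quad\text{with equality exactly at the turning points.}
\end{equation}

\begin{lemma}\label{l:sep}
Assume $\kappa<1$. Let $\zeta,\tilde\zeta$ be two branches, of the same solution or of different ones, defined over a compact interval $I\subset(0,\infty)$. Let $\delta=\zeta-\tilde\zeta$. Then either $\delta\equiv0$, or
\[
W=(\Phi-\tilde\Phi)\,|\delta|^{1-\kappa}\operatorname{sgn}\delta
\]
is strictly decreasing on $I$.
\end{lemma}

\begin{proof}
Here primes denote $d/d\rho$. Let $\xi=h^{-1}(\sin\alpha,|\cos\alpha|)$. In the interior of $I$,
\[
\zeta'=-\xi_1/\xi_2,\qquad\zeta-\rho\zeta'=1/\xi_2 ,
\]
and likewise for $\tilde\zeta$. In particular $\xi\ne\tilde\xi$ where $\delta\ne0$. Put
\[
A=|\xi|^{p-2}\xi-|\tilde\xi|^{p-2}\tilde\xi,\qquad B=\tfrac{p-1}p(|\xi|^p-|\tilde\xi|^p),\qquad D=A_1-\rho B .
\]
Then $\Phi-\tilde\Phi=\rho^nD$ and, by Lemma \ref{l:flux}, $(\Phi-\tilde\Phi)'=(1-\kappa)\rho^nB$. Let
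$E(\xi,\tilde\xi)=\frac1p|\xi|^p+\frac{p-1}p|\tilde\xi|^p-|\tilde\xi|^{p-2}\tilde\xi\cdot\xi$, which is positive for $\xi\ne\tilde\xi$. Since $A\cdot\xi-B=E(\xi,\tilde\xi)$ and $A\cdot\tilde\xi-B=-E(\tilde\xi,\xi)$,
\[
D\zeta'+B\zeta=A_2-\frac{E(\xi,\tilde\xi)}{\xi_2},\qquad D\tilde\zeta'+B\tilde\zeta=A_2+\frac{E(\tilde\xi,\xi)}{\tilde\xi_2}.
\]
Hence, where $\delta\ne0$,
\[
W'=(1-\kappa)\rho^n|\delta|^{-\kappa}(D\delta'+B\delta)=-(1-\kappa)\rho^n|\delta|^{-\kappa}\Big(\frac{E(\xi,\tilde\xi)}{\xi_2}+\frac{E(\tilde\xi,\xi)}{\tilde\xi_2}\Big)<0 .
\]
The function $W$ is continuous and vanishes where $\delta$ does. Therefore $\delta$ vanishes identically between any two of its zeros. The equation for $\omega$ is invariant under $\theta\mapsto\pi-\theta$, so in that case $\delta\equiv0$ by uniqueness for the Cauchy problem. Otherwise $\delta$ has at most one zero, and $W$ is strictly decreasing.
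\end{proof}

\begin{lemma}\label{l:one}
If $\kappa<1$, there is exactly one turning point.
\end{lemma}

\begin{proof}
Suppose that there are $k\ge3$ of them, $(\rho_i,z_i)$, at angles $\theta_1<\dots<\theta_k$. We apply Lemma \ref{l:sep} on $[\rho_2,\rho_1]$, taking for $\tilde\zeta$ the first branch and for $\zeta$ the second. Then $\delta=-(z+\tilde z)$. By \eqref{young}, $\Phi>\tilde\Phi$ at $\rho_2$, so $\delta\not\equiv0$, and $W(\rho_1)=0$. Thus $W>0$ on $[\rho_2,\rho_1)$. It follows that $\delta$ is positive at $\rho_2$ and does not vanish on this interval. Hence $z_1\le0$, that is, $\theta_1\ge\frac\pi2$.

We argue in the same way on $[\rho_{k-1},\rho_k]$, taking for $\tilde\zeta$ the last branch and for $\zeta$ the preceding one. Now $\delta=z+\tilde z$, and we obtain $z_k\ge0$. So $\theta_k\le\frac\pi2\le\theta_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uniq}]
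\emph{Step 1: uniqueness of radial solutions.} Let $\omega\ne\tilde\omega$ be two of them, with turning points at $\rho_1\le\tilde\rho_1$. On $(0,\rho_1]$ we compare the two first branches, and then the two second branches.

In both cases $W\to0$ as $\rho\to0$. On the first branches this holds because $\Phi,\tilde\Phi\to0$. On the second ones, the Hopf lemma shows that $\cos\psi$ is comparable to $\omega$, so that $h$ is comparable to $\rho^{\beta+1}$. Hence $\Phi,\tilde\Phi=O(\rho^{\kappa-1})$. On the other hand $z/\rho$ and $\tilde z/\rho$ both tend to $\cot\theta_0$, so $\delta=o(\rho)$.

By Lemma \ref{l:sep}, $W<0$ on $(0,\rho_1]$. By \eqref{young}, $\Phi\ge\tilde\Phi$ at $\rho_1$. Therefore $\delta<0$ on $(0,\rho_1]$ for both pairs of branches. This means that the region between the curve of $\omega$ and the axis is contained in the corresponding region for $\tilde\omega$. Thus $\omega\le\tilde\omega$. Let $t=\max_{\overline S}\omega/\tilde\omega\le1$. Then
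\[
-\Delta_p(t\tilde U)=\tilde U^{q+1-p}(t\tilde U)^{p-1}\ge U^q=-\Delta_pU .
\]
By strong comparison $U=t\tilde U$. The equation forces $t=1$, a contradiction.\smallskip

\emph{Step 2: symmetry.} If $N=2$, a solution is even about its maximum point, by uniqueness for the Cauchy problem. For $\theta_0\le\frac\pi2$ we use rotating planes \cite{Pa,BN}. Fix a unit vector $e\perp e_N$. For $0<\lambda<\theta_0$ let
\[
n_\lambda=\cos\lambda\,e-\sin\lambda\,e_N,\qquad\Sigma_\lambda=\{\sigma\in S:\sigma\cdot n_\lambda>0\},\qquad w_\lambda(\sigma)=\omega(\sigma-2(\sigma\cdot n_\lambda)n_\lambda)-\omega(\sigma).
\]
The reflection increases $\sigma_N$ on $\Sigma_\lambda$. So $w_\lambda$ is defined there, and it is nonnegative and not identically zero on $\partial\Sigma_\lambda$. Since $\theta_0\le\frac\pi2$, the set $\Sigma_\lambda$ is convex and $|\Sigma_\lambda|\to0$ as $\lambda\to\theta_0$.

We have $\Gamma>0$ on $\overline S$ and $\omega\in C^2(\overline S)$. Subtracting the equations in nondivergence form, we see that $w_\lambda$ solves a uniformly elliptic linear equation. Its leading coefficients are Lipschitz, its drift is bounded, and its zero order coefficient is bounded by $C(1+\operatorname{dist}(\cdot,\partial S)^{q-1})$, all uniformly in $\lambda$. We test with $w_\lambda^-$ and use the Hardy and Sobolev inequalities in $S$. This shows that $w_\lambda\ge0$ as soon as $|\{w_\lambda<0\}|$ is smaller than a fixed constant. In that case $w_\lambda>0$ in $\Sigma_\lambda$ by the strong maximum principle. Hence $\{\lambda:w_\lambda\ge0\}$ is nonempty, open and closed in $(0,\theta_0)$. Letting $\lambda\to0$ and varying $e$, we find that $\omega$ is radial. The inequalities $w_\lambda\ge0$ show that it is nonincreasing.
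\end{proof}

\begin{remark}
Lemma \ref{l:sep} is a separation lemma in the spirit of \cite{PS}. For two adjacent branches of one solution, $\pm\delta/2$ is the height of the midpoint of a vertical chord. The lemma is then an infinitesimal form of Brock's continuous Steiner symmetrization \cite{Br}, with a velocity depending on the midpoint as in \cite{XY2}.
\end{remark}

\section{Classification of the singularities}

In this section we prove {\bf II}. Multiplying the equations of $\omega_S$ and $\tilde\omega_S$ by these functions, one finds $\gamma(p\gamma+p-N)>0$ for $\gamma=\beta_S$ and for $\gamma=-\tilde\beta_S$. Thus
\begin{equation}\label{gap}
-\tilde\beta_S<\frac{N-p}p<\beta_S ,
\end{equation}
and in particular $q_S<q^*$. We begin with the blow-up argument of \cite{PQS,BPV}.

\begin{lemma}\label{l:apriori}
If $q<q^*$, then near $0$
\begin{equation}\label{B}
u(x)\le C_0|x|^{-\beta}.
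\end{equation}
\end{lemma}

\begin{proof}
Otherwise $|x_j|u(x_j)^{1/\beta}\to\infty$ for some $x_j\to0$. Let $y_j$ be a maximum point of the function $(\frac12|x_j|-|x-x_j|)u^{1/\beta}(x)$, and let $\lambda_j=u(y_j)^{-1/\beta}$. Then $\lambda_j=o(|y_j|)$. The functions $\lambda_j^\beta u(y_j+\lambda_j\cdot)$ equal $1$ at the origin and are bounded by $2^\beta$ on balls whose radii tend to infinity. A subsequence converges to a positive solution, bounded with its gradient, either in $\R^N$ or in a half-space with zero boundary values.

For $p<N$ no such solution exists, by \cite{SZ} and \cite{Zo} respectively. For $p\ge N$ there is none in $\R^N$, because positive $p$-superharmonic functions are constant. A solution in a half-space is increasing in the normal direction, by \cite{Da} for $p=2$ and \cite{FMS} for $p>2$. Its translates would then converge to a solution in $\R^N$.
\end{proof}

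From now on \eqref{B} is assumed. A \emph{global solution} is a positive solution of \eqref{LE} in the whole of $C_S$ which satisfies \eqref{B} everywhere. For $v=u\circ\Psi$, or for a global solution $v$, we set
\[
v_r(x)=\frac{v(rx)}{v(r\sigma_0)},\qquad\mu_\gamma(r)=r^\gamma v(r\sigma_0),\qquad\eps(r)=\mu_\beta(r)^{q+1-p}.
\]
Then
\begin{equation}\label{resc}
-\Delta_{p,r}v_r=\eps(r)v_r^q ,
\end{equation}
where $\Delta_{p,r}$ is the $p$-Laplacian of the metric $(D\Psi^TD\Psi)(rx)$. This metric is Euclidean up to $O(r)$ in $C^2_{loc}$.

By \eqref{B}, $-\Delta_pu=Vu^{p-1}$ with $0\le V\le C|x|^{-p}$. For such equations the boundary Harnack inequality \cite{BBV} gives, for each $\Lambda>1$ and all small $r$,
\begin{equation}\label{BH}
C_\Lambda^{-1}H_S\le v_r\le C_\Lambda H_S\qquad\text{for }\Lambda^{-1}\le|x|\le\Lambda .
\end{equation}
For global solutions this holds for all $r$. Thus $\{v_r\}$ is relatively compact in $C^{1,\gamma}_{loc}(\overline{C_S}\setminus\{0\})$ for some $\gamma>0$. All limits below are taken in this topology, so quotients by $H_S$ converge locally uniformly as well. Let $r_j\to0$. If $\eps(r_j)\to0$, the limits of $v_{r_j}$ are $p$-harmonic. If $\inf\eps(r_j)>0$, the limits of $r_j^\beta v(r_j\cdot)$ are global solutions.

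\begin{lemma}\label{l:double}
Let $J\subset(-\tilde\beta_S,\beta_S)$ be compact. There exist $\eps_0>0$ and $\Lambda>1$ such that
\begin{equation}\label{double}
\mu_\gamma(r)\le\frac12\max_{[r/\Lambda,\Lambda r]}\mu_\gamma
\end{equation}
whenever $\gamma\in J$, $\eps(r)\le\eps_0$ and $r$ is small. For global solutions with a given $C_0$ this holds uniformly, with no restriction on $r$.
\end{lemma}

\begin{proof}
Otherwise we obtain in the limit some $\gamma\in J$ and a positive $p$-harmonic function $H$ with $r^\gamma H(r\sigma_0)\le2$ for all $r>0$. This contradicts Lemma \ref{l:harm}(i).
\end{proof}

We draw three consequences. In the first two, $\gamma\in J$ and $\eps\le\eps_0$ on a small interval $(0,r_1]$.\smallskip

\noindent(C1) \emph{If $\mu_\gamma$ is bounded near $0$, then $\mu_\gamma=O(r^\eta)$ with $\eta=\log2/\log\Lambda$.} Indeed \eqref{double} gives $\sup_{(0,r]}\mu_\gamma\le\frac12\sup_{(0,\Lambda r]}\mu_\gamma$.\smallskip

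\noindent(C2) \emph{If $\mu_\gamma$ is unbounded near $0$, then $\max_{[r,r_1]}\mu_\gamma\le C\mu_\gamma(r)$ for small $r$.} Indeed, by \eqref{double} this maximum is attained within a factor $\Lambda$ of an endpoint. For small $r$ the endpoint must be $r$, and we use \eqref{BH}.\smallskip

\noindent(C3) \emph{If $\mu_\gamma$ is bounded near $0$ for one $\gamma<\min(\beta,\beta_S)$, then it is bounded near $0$ for every $\gamma>-\tilde\beta_S$. In particular the singularity is removable.} Indeed $\eps\to0$, and we apply (C1) finitely many times with a large interval $J$.\smallskip

For global solutions the same arguments apply at infinity.

\begin{lemma}\label{l:global}
Let $w$ be a global solution. Then $q>q_S$. Let $\eps_0$ correspond to $J=\{\beta\}$. If $q<q^*$, then $\sup_{(0,1]}\eps>\eps_0$. If $q>q^*$, then $\sup_{[1,\infty)}\eps>\eps_0$.
\end{lemma}

\begin{proof}
Since $w$ is $p$-superharmonic and $H_S\to0$ at infinity, $a(r)=\min_{|x|=r}w/H_S$ is nondecreasing by comparison. It is positive, and $a(r)\le C_0r^{\beta_S-\beta}$. Hence $\beta\le\beta_S$. If $\beta=\beta_S$, a limit of $r^\beta w(r\cdot)$ as $r\to\infty$ is a global solution which touches $a(\infty)H_S$ from above. By strong comparison it is $p$-harmonic, which is absurd. So $q>q_S$.

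Assume that $q<q^*$ and $\eps\le\eps_0$ on $(0,1]$. By (C1), (C3) and \eqref{gap}, $\mu_{(N-p)/p}$ decays like a power at $0$. It also does so at infinity, because $\beta>\frac{N-p}p$. If instead $q>q^*$ and $\eps\le\eps_0$ on $[1,\infty)$, then $\mu_\gamma$ is bounded at infinity for all $\gamma<\beta_S$, while $\beta<\frac{N-p}p$. Again $\mu_{(N-p)/p}$ decays like a power at both ends. Now
\[
|\nabla w|^p+w^{q+1}+|x|^{-p}w^p\le C|x|^{-N}\mu_{(N-p)/p}(|x|)^p .
\]
We may therefore test the equation with $w$ and use the Pohozaev identity, which holds for $C^1$ solutions \cite{DMS}. There is no lateral term, since $x$ is tangent to $\partial C_S$. We get
\[
\int_{C_S}|\nabla w|^p=\int_{C_S}w^{q+1},\qquad\frac{N-p}p\int_{C_S}|\nabla w|^p=\frac N{q+1}\int_{C_S}w^{q+1},
\]
which contradicts $q\ne q^*$.
\end{proof}

The last lemma measures the distance from $v_r$ to $H_S$. The operator $L$ and the space $\mathcal X$ are defined in the Appendix. Put
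\[
\delta(r)=\sup_{1/2\le|x|\le2}\big|\log(v_r/H_S)\big| .
\]

\begin{lemma}\label{l:delta}
Assume that $\eps(r)\to0$ and $v_r\to H_S$ as $r\to0$. There is $\Lambda>1$ with the following property. Let $E$ be a continuous function such that $E(r)\ge\eps(r)+r$ and $\max_{[r/\Lambda,\Lambda r]}E\le\frac32E(r)$ for small $r$. Then $\delta\le CE$ near $0$.
\end{lemma}

\begin{proof}
We claim that there are $\Lambda,C,r_0$ such that
\begin{equation}\label{drec}
\delta(r)\le\frac12\max_{[r/\Lambda,\Lambda r]}\delta+C(\eps(r)+r)\qquad\text{for }r<r_0 .
\end{equation}
If not, there are $r_j<j^{-2}$ such that $\delta\le2\delta(r_j)$ on $[r_j/j,jr_j]$ and $\eps(r_j)+r_j\le\delta(r_j)/j$. We apply repeatedly the identity
\[
\frac{v_r}{H_S}(\lambda x)=\frac{v_r}{H_S}(\lambda\sigma_0)\,\frac{v_{\lambda r}}{H_S}(x).
\]
It shows that $\phi_j=(v_{r_j}-H_S)/\delta(r_j)$ satisfies $|\phi_j|\le C(1+|\log|x||)H_S$ on any compact set for large $j$, with an absolute constant $C$. Since $\nabla H_S\ne0$, subtracting the equation of $H_S$ from \eqref{resc} gives
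\begin{equation}\label{lin}
-\dv\big(A_r\nabla(v_r-H_S)\big)=\eps(r)v_r^q+O(r)
\end{equation}
on compact sets, where $A_r$ converges in a H\"older norm to the matrix of $L$. By linear estimates, a subsequence of $\phi_j$ converges to some $\phi\in\mathcal X$ with $L\phi=0$ and $\sup_{1/2\le|x|\le2}|\phi/H_S|=1$. This contradicts Lemma \ref{l:lin}(i) and proves \eqref{drec}.

Let $s_0=r$. As long as $s_i<r_0$, let $s_{i+1}$ be a maximum point of $\delta$ on $[s_i/\Lambda,\Lambda s_i]$. Then $E(s_i)\le(3/2)^iE(r)$, and \eqref{drec} gives $\delta(r)\le2^{-i}\delta(s_i)+4CE(r)$. If the process never stops, we let $i\to\infty$ and use that $\delta$ is bounded. If it stops at $s_i\in[r_0,\Lambda r_0]$, then $\delta(s_i)\le C'E(s_i)\le C'(3/2)^iE(r)$. The lemma follows in both cases.
\end{proof}

\begin{proof}[Proof of {\bf II}]
Assume that the singularity is not removable.\smallskip

\emph{Step 1: the case $\limsup_{r\to0}\eps>0$.} There is a global solution, so $q>q_S$ by Lemma \ref{l:global}. We claim that $\liminf\eps>0$ if $q\ne q^*$. As in \cite{XY2}, we rescale at radii where $\eps$ crosses a small level. Fix $0<\eps_1<\min(\eps_0,\limsup\eps)$. If the claim fails, there are intervals $[r_j,R_j]$ with $R_j\to0$, on which $\eps\le\eps_1$ with equality at both ends, and on which $\min\eps\to0$. By \eqref{BH}, $R_j/r_j\to\infty$. We rescale at $R_j$ if $q<q^*$ and at $r_j$ if $q>q^*$. The limit is a global solution which contradicts Lemma \ref{l:global}. The claim and \eqref{BH} give \eqref{two}.\smallskip

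\emph{Step 2: the case $\eps\to0$.} Fix $0<\gamma<\min(\beta,\beta_S)$. By (C3), $\mu_\gamma$ is unbounded. By (C2), every limit $H$ of $v_r$ satisfies $H(\lambda\sigma_0)\le C\lambda^{-\gamma}$ for $\lambda\ge1$. Lemma \ref{l:harm}(ii) then shows that $v_r\to H_S$. Consequently
\begin{equation}\label{regvar}
\eps(\lambda r)/\eps(r)\to\lambda^{(\beta-\beta_S)(q+1-p)},\quad\text{locally uniformly in }\lambda>0 .
\end{equation}
Since $\eps\to0$, this forces $\beta\ge\beta_S$, that is, $q\le q_S$.

Steps 1 and 2 prove (iii). They also show that $\eps\to0$ and $v\sim k(|x|)H_S$ when $q\le q_S$, where $k=\mu_{\beta_S}$. It remains to study $k$.\smallskip

\emph{Step 3: $q<q_S$.} By \eqref{regvar}, $\eps$ decays like a power of $r$. Lemma \ref{l:delta} applies with $E=Cr^\eta$ and $\eta>0$ small. Thus $|\log k(\lambda r)-\log k(r)|\le\delta(r)\le Cr^\eta$ for $\frac12\le\lambda\le2$. Summing over dyadic scales, we see that $k$ has a finite positive limit.\smallskip

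\emph{Step 4: $q=q_S$.} Now $\eps=k^{p/\beta_S}$ and $\eps(\lambda r)/\eps(r)\to1$. In particular $r=o(\eps(r))$, and Lemma \ref{l:delta} applies with $E=2\eps$. By \eqref{lin} and the argument given there, $(v_r-H_S)/\eps(r)$ converges along subsequences to some $\phi\in\mathcal X$ with $L\phi=H_S^{q_S}$. Lemma \ref{l:lin}(ii) yields
\begin{equation}\label{ode}
\log\frac{k(\lambda r)}{k(r)}=\big(c_S\log\lambda+o(1)\big)\eps(r).
\end{equation}
Hence $\frac1{\eps(r/2)}-\frac1{\eps(r)}\to\frac{pc_S}{\beta_S}\log2$, and so $\eps(r)\log\frac1r\to\frac{\beta_S}{pc_S}$. This is (ii), with $k_S=\big(\frac{\beta_S}{pc_S}\big)^{\beta_S/p}$.
\end{proof}

\section{A monotonicity formula in the plane}

Let $N=2$ and $m=p(\beta+1)=\beta(q+1)=2-\kappa$. Let $u$ be a positive solution of $-\Delta_pu=u^q$ in an open set where $G=|\nabla u|>0$. We write
\[
\nu=-\frac{\nabla u}G=(\cos\alpha,\sin\alpha),\qquad\tau=(-\sin\alpha,\cos\alpha),\qquad P=\frac{p-1}pG^p+\frac{u^{q+1}}{q+1}=e^{-mt}.
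\]
Here $P$ is the classical $P$-function \cite{PP}. The pair $(t,\alpha)$ will take the place of logarithmic polar coordinates, although we never need it to be one-to-one. The use of the normal angle as a variable is familiar from the hodograph method and from curvature flows \cite{GH}. A different formula, of Almgren type, for planar $p$-harmonic functions is given in \cite{Zh}.

The equations $\dv(G^{p-1}\nu)=u^q$ and $\operatorname{curl}(G\nu)=0$ read $P_\nu=-G^p\alpha_\tau$ and $P_\tau=(p-1)G^p\alpha_\nu$. With $g=e^{(\beta+1)t}G$, this means
\begin{equation}\label{CR}
mt_\nu=g^p\alpha_\tau,\qquad mt_\tau=-(p-1)g^p\alpha_\nu .
\end{equation}
Therefore the $2$-form
\begin{equation}\label{jac}
dt\wedge d\alpha=\frac m{g^p}\Big(t_\nu^2+\frac{t_\tau^2}{p-1}\Big)\,dx_1\wedge dx_2
\end{equation}
is nonnegative.

Let $s=e^{\beta t}u$. Since $\frac{p-1}pg^p+\frac{s^{q+1}}{q+1}=1$, $g$ is a decreasing function of $s\in[0,s_*)$, where $s_*^{q+1}=q+1$. Define
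\[
X(s)=\int_0^s\frac1g,\qquad Y(s)=X(s)+\frac{\beta s}{g(s)},\qquad\Pi(s)=\int_0^sg^{p-1},\qquad Q(s)=\int_0^sYg^{p-1}.
\]
As $g$ vanishes like $(s_*-s)^{1/p}$, the functions $X,\Pi,Q$ are bounded, while $Y$ increases from $0$ to $\infty$. Using $(g^{p-1})'=-s^q/g$, one checks by differentiation that
\begin{equation}\label{Pi}
(m-1)\Pi=mX+\beta sg^{p-1}.
\end{equation}
Let $\Pi_0=\Pi\circ Y^{-1}$ on $[0,\infty)$ and $\Pi_0=0$ on $(-\infty,0)$. Finally put
\[
y=e^{-t}x\cdot\nu+X(s),\qquad b=e^{-t}x\cdot\tau,\qquad\mathcal H=Q(s)-\Pi(s)y+\frac m2(y^2-b^2)+\kappa\int_0^y\Pi_0 .
\]
The scaling $u\mapsto r^\beta u(r\cdot)$ shifts $t$ by a constant and preserves $\alpha,s,y,b$.

\begin{proposition}\label{p:mono}
The $1$-form $\Theta=\mathcal H\,d\alpha-mb(Y-y)\,dt$ satisfies
\begin{equation}\label{mono}
d\Theta=-\kappa\,\mathcal D\,dt\wedge d\alpha,\qquad\mathcal D=\big(Y(s)-y\big)\big(\Pi(s)-\Pi_0(y)\big).
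\end{equation}
Moreover $\mathcal D\ge0$, and $\mathcal D=0$ exactly where $x\cdot\nabla u+\beta u=0$.
\end{proposition}

\begin{proof}
Let $\vartheta_1=e^{-t}\nu\cdot dx$ and $\vartheta_2=e^{-t}\tau\cdot dx$. Then $ds=\beta s\,dt-g\vartheta_1$. Using \eqref{Pi} we find
\begin{gather*}
dy=(Y-y)\,dt+b\,d\alpha,\qquad db=-b\,dt+\vartheta_2-(y-X)\,d\alpha,\\
d\Pi=\big((m-1)\Pi-mX\big)dt-g^p\vartheta_1 .
\end{gather*}
The first equation in \eqref{CR} says that $m\,dt\wedge\vartheta_2=g^p\vartheta_1\wedge d\alpha$. Hence
\begin{equation}\label{key}
d\Pi\wedge d\alpha+m\,dt\wedge db=\big((m-1)\Pi-my\big)\,dt\wedge d\alpha .
\end{equation}
Next, $d\mathcal H=(Y-y)\,d\Pi+(my-\Pi+\kappa\Pi_0)\,dy-mb\,db$. The formula for $dy$ gives $d\big((Y-y)dt\big)=-db\wedge d\alpha$. Thus the terms in $db\wedge d\alpha$ cancel, and
\[
d\Theta=(Y-y)\Big(d\Pi\wedge d\alpha+m\,dt\wedge db+(my-\Pi+\kappa\Pi_0)\,dt\wedge d\alpha\Big).
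\]
By \eqref{key} and $m-2=-\kappa$, this is \eqref{mono}. For the last assertion, observe that $\Pi(s)=\Pi_0(Y(s))$ with $Y(s)>0$, that $\Pi_0$ is strictly increasing on $[0,\infty)$, and that $Y-y=e^{-t}(x\cdot\nabla u+\beta u)/G$.
\end{proof}

On a straight boundary where $u=0$ and $x\cdot\nu=0$, the restriction of $\Theta$ vanishes. So, for a solution without critical points in a sector, $\int\mathcal H\,d\alpha$ taken over compact level curves of $P$ is a monotone function of the level.

\begin{proof}[Proof of {\bf III}{\rm(a)}]
Uniqueness of $U$ is contained in Theorem \ref{t:uniq}, since $q_c=\infty$. If $v\sim U$, then $r^\beta v(r\cdot)\to U$ in $C^1$. As $\nabla U\ne0$, $u$ has no critical point near $0$. We now prove the converse.\smallskip

\emph{Step 1: $\mathcal D\,dt\wedge d\alpha$ is integrable near $0$.} By \eqref{two} and the $C^{1,\gamma}$ estimates, $P$ is comparable to $|x|^{-m}$. Thus $t=\log|x|+O(1)$, and $y$, $b$, $\mathcal H$ are bounded. On the two smooth arcs which form $\partial\Omega$ near $0$, we have $s=0$ and $\nu$ is the outer normal. Let $dl$ be the arc length. On these arcs $|d\alpha|\le C\,dl$ and $|y|\le C|x|$, and the scaled boundary Schauder estimate gives $|dt|\le C\,dl/|x|$. Hence $|\Theta|\le C\,dl$ there.

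Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Fix $T_0$ large and let $\chi_T=\chi(t+T)-\chi(t+T_0)$ for $T>T_0$. The Stokes formula for $\chi_T\,d\alpha$ shows that $\int\chi'(t+T)\,dt\wedge d\alpha$ is bounded independently of $T$. The Stokes formula for $\chi_T\Theta$ gives
\[
\kappa\int_\Omega\chi_T\,\mathcal D\,dt\wedge d\alpha=\int_\Omega\big(\chi'(t+T)-\chi'(t+T_0)\big)\mathcal H\,dt\wedge d\alpha-\int_{\partial\Omega}\chi_T\Theta .
\]
The right-hand side is bounded, because $\mathcal H$ is bounded and $dt\wedge d\alpha\ge0$. Since $\kappa\ne0$, we conclude by letting $T\to\infty$.\smallskip

\emph{Step 2: blow-up limits are separable.} Let $w$ be a limit of $r_j^\beta u(r_j\cdot)$ with $r_j\to0$. The convergence is in $C^2_{loc}$ on $O=\{x\in C_S:\nabla w\ne0\}$. By Step 1 and scale invariance, the form $\mathcal D\,dt\wedge d\alpha$ associated with $w$ vanishes in $O$. By \eqref{jac}, this means that
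\[
(x\cdot\nabla w+\beta w)\,\nabla P=0\quad\text{in }O,
\]
where $P$ now refers to $w$. By the Hopf lemma, one component $O_0$ of $O$ contains a one-sided neighborhood of a whole boundary ray. There $P$ is not constant, since it is comparable to $|x|^{-m}$. By analyticity, $x\cdot\nabla w=-\beta w$ in $O_0$. Since $w>0$, the gradient cannot vanish on $\partial O_0\cap C_S$, and so $O_0=C_S$. Thus $w$ is separable, hence $w=U$. It follows that $v\sim U$.
\end{proof}

\section{Convergence in any dimension}

Let $\mathcal K_{p,q}$ be the set of global solutions with $\inf_{r>0}\eps(r)>0$. It is invariant under scaling. It contains all positive separable solutions and, by \eqref{two}, all limits of $r^\beta v(r\cdot)$ as $r\to0$. Therefore {\bf III}(b) and (c) follow from the next theorem.

\begin{theorem}
In cases {\rm(b)} and {\rm(c)} of {\bf III}, the set $\mathcal K_{p,q}$ has at most one element.
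\end{theorem}

\begin{proof}
Suppose that $w_j\ne\tilde w_j$ belong to $\mathcal K_{p_j,q_j}$. In case (b), $p_j=p$ and $q_j\downarrow q_S$. In case (c), $(p_j,q_j)\to(2,q_0)$. The function $\eta_j=\log(w_j/\tilde w_j)$ is bounded, by \eqref{BH}. Lemmas \ref{l:apriori}, \ref{l:double} and \ref{l:delta} were proved by compactness, and their proofs apply to these sequences. They give estimates for large $j$ and all $r>0$, with constants independent of $j$. The term $O(r)$ is absent, since the metric is Euclidean.\smallskip

\emph{Step 1: the size of the solutions in case {\rm(b)}.} There is no global solution for $q=q_S$, so $\sup_r\eps_j\to0$. For $\gamma=\beta_S/2$ we have $\mu_\gamma\to0$ at infinity, and \eqref{double} gives $\sup_{[r,\infty)}\mu_\gamma\le C\mu_\gamma(r)$. By Lemma \ref{l:harm}(ii), $(w_j)_r\to H_S$ uniformly in $r$. Lemma \ref{l:delta} now applies with $E=\eps_j$, and \eqref{ode} holds uniformly in $r$ as $j\to\infty$. With $\tau_j=\beta_S-p/(q_j+1-p)>0$, it reads
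\[
\log\frac{\eps_j(2r)}{\eps_j(r)}=(q_j+1-p)\log2\,\big((c_S+o(1))\eps_j(r)-\tau_j\big).
\]
We let $\eps_j(r)$ approach its supremum, and then its infimum, which is positive. This shows that $\eps_j/\tau_j\to1/c_S$ uniformly. The same is true for $\tilde w_j$. Hence $\eta_j\to0$ uniformly, and
\begin{equation}\label{diffeps}
\eps_j(r)-\tilde\eps_j(r)=(c'+o(1))\,\tau_j\,\eta_j(r\sigma_0),\qquad c'=p/(\beta_Sc_S).
\end{equation}

\emph{Step 2: conclusion in case {\rm(b)}.} Put
\[
M_j=\sup_r|\eta_j(r\sigma_0)|,\qquad D_j=\sup_r\sup_{1/2\le|x|\le2}|\eta_j(rx)-\eta_j(r\sigma_0)|,\qquad N_j=D_j+\tau_jM_j>0 .
\]
Given any $r_j$, let $\phi_j=\big((w_j)_{r_j}-(\tilde w_j)_{r_j}\big)/N_j$. We subtract the equations \eqref{resc} and use \eqref{diffeps}. As in Lemma \ref{l:delta}, a subsequence converges to some $\phi\in\mathcal X$ with
\[
L\phi=c'\ell\,H_S^{q_S},\qquad\ell=\lim\tau_j\eta_j(r_j\sigma_0)/N_j .
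\]
Suppose that $\tau_jM_j/N_j\to0$ along a subsequence. Choosing $r_j$ which realizes at least half of $D_j$, we get $\phi\ne0$ and $\ell=0$, against Lemma \ref{l:lin}(i). Otherwise, after exchanging $w_j$ and $\tilde w_j$ if necessary, we choose $r_j$ with $\eta_j(r_j\sigma_0)\ge M_j-N_j/j$. Then $\ell>0$, while $\phi(\lambda\sigma_0)\le0$ for all $\lambda>0$. This contradicts Lemma \ref{l:lin}(ii).\smallskip

\emph{Step 3: linearization in case {\rm(c)}.} Take $J$ to be a small neighborhood of $2/(q_0-1)$. By (C1) at infinity, $\eps_j$ cannot stay below $\eps_0$ on a half-line $[r,\infty)$. If $\inf_r\eps_j\to0$ along a subsequence, we rescale at a crossing radius $R_j$, as in Step 1 of the proof of {\bf II}, and contradict Lemma \ref{l:global}. So every limit of rescalings of $w_j$ or $\tilde w_j$ belongs to $\mathcal K_{2,q_0}$.

From now on $p=2$ and $q=q_0$. Write an element of $\mathcal K_{2,q}$ as $|x|^{-\beta}\varphi(t,\sigma)$ with $t=\log|x|$. Then
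\[
\varphi_{tt}+\kappa\varphi_t+\Delta'\varphi+\beta(\beta+2-N)\varphi+\varphi^q=0 .
\]
As in \cite{BPV}, the energy of this equation is bounded and has derivative $-\kappa\int_S\varphi_t^2$. So the limits of $\varphi$ at both ends are positive solutions of \eqref{sph}. They coincide by Theorem \ref{t:uniq}. The energy is therefore constant, and $\mathcal K_{2,q}=\{U\}$. In particular $\eta_j\to0$ uniformly.

We rescale so that $\max_{|x|=1}|\eta_j|\ge\frac12\|\eta_j\|_\infty$. A subsequence of $(w_j-\tilde w_j)/\|\eta_j\|_\infty$ then converges to $|x|^{-\beta}\varphi$, where $\varphi\not\equiv0$ is bounded, vanishes on $\R\times\partial S$ and solves
\[
\varphi_{tt}+\kappa\varphi_t=\mathcal M\varphi,\qquad\mathcal M=-\Delta'-\beta(\beta+2-N)-q\omega^{q-1}.
\]
Expand $\varphi$ in Dirichlet eigenfunctions of $\mathcal M$. Since $\kappa\ne0$, only the eigenvalue $0$ allows a bounded nonzero coefficient. Thus $\mathcal M\varphi_0=0$ for some $\varphi_0\not\equiv0$ vanishing on $\partial S$.\smallskip

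\emph{Step 4: $\mathcal M$ has no kernel.} For a unit vector $e\perp e_N$, the rotational derivative $-\omega'(\theta)\,\sigma\cdot e/\sin\theta$ is annihilated by $\mathcal M$. It is nonnegative in $S\cap\{\sigma\cdot e>0\}$ and positive on part of the boundary. So the first Dirichlet eigenvalue of $\mathcal M$ in this half-cap is positive. Hence $\varphi_0$ is even with respect to every such $e$, that is, radial.

Since $\mathcal M\omega=(1-q)\omega^q$, we have $\int_S\omega^q\varphi_0=0$, so $\varphi_0$ changes sign. The restriction of $\partial U/\partial x_N$ to $S$ is $f=-\Gamma\cos\alpha$, in the notation of Section 2, and it satisfies $\mathcal Mf=(1-\kappa)f$. By Lemma \ref{l:one}, $f$ vanishes at only one angle. Hence $f$ has no zero in one of the nodal domains $D$ of $\varphi_0$. Changing signs, we may assume $f,\varphi_0>0$ in $D$. Green's formula gives
\[
0<(1-\kappa)\int_Df\varphi_0=\int_{\partial D}f\,\partial_\nu\varphi_0\le0,
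\]
a contradiction.
\end{proof}

\begin{remark}
Two questions remain open.

\noindent(i) {\it For a hemisphere $S$, is $\mathcal K_{p,q}=\{U\}$ for all $p>1$ and $q_S<q<q^*$?} In the plane, critical points produce residues of both signs in \eqref{mono}, which we have not been able to control.

\noindent(ii) {\it For $N\ge3$ and $q<q_c$, are the positive solutions of \eqref{sph} radial in caps larger than a hemisphere?}
\end{remark}

\section{Appendix}

We prove the two Liouville lemmas used above. The first is a variant of the comparison arguments of Tolksdorf \cite{To}.

\begin{lemma}\label{l:harm}
Let $H$ be a positive $p$-harmonic function in $C_S$ vanishing on $\partial C_S\setminus\{0\}$.

\noindent{\rm(i)} If $-\tilde\beta_S<\gamma<\beta_S$, then $r^\gamma H(r\sigma_0)$ is unbounded on $(0,\infty)$.

\noindent{\rm(ii)} If $H(r\sigma_0)\to0$ as $r\to\infty$, then $H$ is a multiple of $H_S$.
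\end{lemma}

\begin{proof}
By the boundary Harnack inequality, $H(r\sigma)/H(r\sigma_0)$ is comparable to $\omega_S(\sigma)$ and to $\tilde\omega_S(\sigma)$, uniformly in $r$.

(i) Suppose that $H(r\sigma_0)\le Cr^{-\gamma}$, and let $\eta>0$. If $\gamma>0$, then $H\le\eta H_S+\eta$ near $0$ and near infinity, hence everywhere by comparison. Thus $H=0$. If $\gamma<0$ we use $\tilde H_S$ in the same way. If $\gamma=0$, a limit of dilates of $H$ attains the value $\sup H$ at an interior point, which contradicts the strong maximum principle.

(ii) Let $a(r)$ and $A(r)$ be the minimum and the maximum of $H/H_S$ on $|x|=r$. By comparison in $\{|x|>r\}$, $a$ is nondecreasing and $A$ is nonincreasing. Since $A\le Ca$, both have finite positive limits $a_0,A_0$ at $0$. A limit $H_0$ of $r^{\beta_S}H(r\cdot)$ as $r\to0$ satisfies $\min H_0/H_S=a_0$ and $\max H_0/H_S=A_0$ on every sphere. By strong comparison $H_0=a_0H_S$. So $a_0=A_0$ and $H=a_0H_S$.
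\end{proof}

Let $L$ be the linearization of $-\Delta_p$ at $H_S$,
\[
L\phi=-\dv\Big(|\nabla H_S|^{p-2}\nabla\phi+(p-2)|\nabla H_S|^{p-4}(\nabla H_S\cdot\nabla\phi)\nabla H_S\Big).
\]
Its coefficients are homogeneous, and $LH_S=0$. Let $\mathcal X$ be the space of $\phi\in C^1(\overline{C_S}\setminus\{0\})$ such that $\phi(\sigma_0)=0$ and $|\phi|\le C(1+|\log|x||)H_S$ for some $C$.

\begin{lemma}\label{l:lin}
Let $\phi\in\mathcal X$.

\noindent{\rm(i)} If $L\phi=0$, then $\phi=0$.

\noindent{\rm(ii)} If $L\phi=H_S^{q_S}$, then $(\phi/H_S)(\lambda\sigma_0)=c_S\log\lambda$, where $c_S>0$ does not depend on $\phi$.
\end{lemma}

\begin{proof}
(i) Let $a(r)$ and $A(r)$ be the extrema of $\phi/H_S$ on $|x|=r$. Since $\phi\to0$ at infinity, the solutions $\phi-a(r)H_S$ and $A(r)H_S-\phi$ are nonnegative in $\{|x|>r\}$. The linear boundary Harnack inequality gives $(A-a)(2r)\le\vartheta(A-a)(r)$, with $\vartheta<1$ independent of $r$. As $A-a$ grows at most logarithmically at $0$, it vanishes identically. So $\phi/H_S$ is constant, and the constant is $\phi(\sigma_0)=0$.

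(ii) By (i), $\phi$ is unique. Since $q_S\beta_S=(p-1)\beta_S+p$, the function $\lambda^{\beta_S}\phi(\lambda\cdot)$ solves the same equation. By (i) again, $(\phi/H_S)(\lambda x)-(\phi/H_S)(x)$ does not depend on $x$. It is continuous and additive in $\log\lambda$, so it equals $c_S\log\lambda$. Since $L\phi\ge0$, the function $a(r)$ is nondecreasing, whence $c_S\ge0$. If $c_S=0$, then $\phi/H_S$ attains its infimum. The strong maximum principle and the Hopf lemma would make it constant, which is impossible because $L\phi>0$.
\end{proof}

\end{document}
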